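\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}

\title{Non-decreasing martingale couplings as sums of\\ two comonotone couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the martingale couplings between two probability measures on the real line for which the parts of the second marginal reached by leftward and by rightward moves are prescribed. Jourdain and Shao proved that, when such couplings exist and put no mass on the diagonal, exactly one of them is non-decreasing, and that it is the only maximizer of the integral of $\varphi(|y-x|)$ for $\varphi$ continuous, strictly increasing and concave. We give a short and elementary proof. The first marginal is split in two along the zero set of an explicit function of two variables, and each part is coupled comonotonically with its target. Existence, uniqueness and optimality follow from one monotonicity property of this function and from the Hoeffding--Fr\'echet bound. Atoms need no separate treatment and no variational principle is used.
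\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ belong to the set ${\cal P}_1(\R)$ of probability measures on $\R$ with finite first moment. We write $\Pi_M(\mu,\nu)$ for the set of martingale couplings between them, that is, of laws $\pi$ of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\mathbb E[Y|X]=X$. Since a finite signed measure on $\R$ is determined by its distribution function, the last condition is equivalent to
\begin{equation}\label{eq:mart}
\forall w\in\R,\quad\int_{\R^2}\ind_{\{x\le w\}}(y-x)\,\pi(dx,dy)=0.
\end{equation}
Such couplings exist exactly when $\mu$ is smaller than $\nu$ in the convex order \cite{St65}. This note concerns the maximization of $\int\varphi(|y-x|)\,\pi(dx,dy)$ for increasing concave functions $\varphi$.

When $\varphi$ is the identity, Hobson and Neuberger obtain in Theorem 8.2 of \cite{HN} a maximizer over $\Pi_M(\mu,\nu)$ under which both the lower and the upper destination are non-decreasing functions of the starting point. Beiglb\"ock and Juillet show in Theorem 7.3 of \cite{BJ} that the maximizer is unique when $\mu$ has no atoms. Jourdain and Shao \cite{JS} call couplings with this monotonicity non-decreasing, and observe that $\Pi_M(\mu,\nu)$ may contain several of them. Their main result, Theorem 2.11 and Corollary 2.12~$(i)$ of \cite{JS}, restores uniqueness by prescribing the parts $\nu_l$ and $\nu_r$ of $\nu$ that are reached by moving left and by moving right.

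Their proof, the only one we know of, first solves a scalar equation for each $x$. The solution is the mass that leaves $(-\infty,x]$ leftwards. A chain of stochastic order estimates shows that it is monotone in $x$, and a further step interpolates it across the atoms of $\mu$. The coupling is then built by differentiating the equation, with the help of a chain rule for absolutely continuous functions and of a lemma from \cite{JM}. Optimality is obtained by adapting the proof of the variational Lemma 1.11 of \cite{BJ} to the constraint on $(\nu_l,\nu_r)$.

We keep the scalar equation of \cite{JS}, but we let the masses sent left and right vary independently. The resulting function $H$ of two variables is strictly monotone in each variable on a family of rectangles (Lemma \ref{lem:rect}). This one fact solves the equation and shows that the two masses are distribution functions. They split $\mu$ into two measures, and the required coupling is the sum of the comonotone couplings of these measures with $\nu_l$ and $\nu_r$. Nothing has to be interpolated or differentiated. For optimality, we rearrange the two halves of a competitor comonotonically and then move their starting points to those of our coupling. The first operation cannot decrease the integral, and the second one lengthens the displacements.

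Several ingredients are borrowed. The function $H$ is the function $G$ of \cite{JS}, in other coordinates and with the right-hand side of their equation subtracted. The inequality $A\le A_\pi$ below is Step 1 of their proof, and they already deduce from it the optimality of their coupling when $\varphi$ is the identity. Describing a martingale coupling by the images of the half-lines $(-\infty,x]$ is the approach of \cite{BJ} to the left-curtain coupling. Lemma \ref{lem:como} collects classical consequences of the Hoeffding--Fr\'echet bound, for which we refer to \cite{CSS,Tc} and, for transports constrained to move in one direction, to \cite{NW}. The preservation of the strict inequality $y<x$ in that lemma is Lemma 3.7 of \cite{JS}, proved there differently. We prove both lemmas in full and use no result from the papers cited.

Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs. We end this introduction with the standard facts about quantiles that we need. For a finite measure $\eta$ on $\R$ with mass $m>0$, let $F_\eta(x)=\eta((-\infty,x])$ and, for $s\in(0,m)$, let $F_\eta^{-1}(s)=\inf\{x\in\R:F_\eta(x)\ge s\}$. A subset of $\R^2$ is called \emph{monotone} if $(x'-x)(y'-y)\ge0$ for any two of its points $(x,y)$ and $(x',y')$. Let $\alpha,\beta$ be measures on $\R$ with the same mass $m\in(0,+\infty)$ and finite first moments.
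\begin{itemize}
\item[(a)] $F_\alpha^{-1}(s)\le x\iff s\le F_\alpha(x)$. In particular, $F_\alpha\le F_\beta$ implies $F_\alpha^{-1}\ge F_\beta^{-1}$.
\item[(b)] $F_\alpha^{-1}$ maps Lebesgue measure on $(0,m)$ to $\alpha$, and $\int_{(-\infty,w]}x\,\alpha(dx)=\int_0^{F_\alpha(w)}F_\alpha^{-1}(s)\,ds$.
\item[(c)] $\int_\R z\,\alpha(dz)-\int_\R z\,\beta(dz)=\int_\R(F_\beta(z)-F_\alpha(z))\,dz$.
\item[(d)] The \emph{comonotone coupling} of $\alpha$ and $\beta$ is the image of Lebesgue measure on $(0,m)$ under $(F_\alpha^{-1},F_\beta^{-1})$. It gives mass $F_\alpha(w)\wedge F_\beta(z)$ to $(-\infty,w]\times(-\infty,z]$. Its support lies in the closure of a monotone set and is therefore monotone.
\end{itemize}

\section{Main results}\label{sec:results}
\subsection{Non-decreasing couplings and directional decompositions}

The following notion is that of Definition 2.3 in \cite{JS}.

\begin{definition}
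A martingale coupling $\pi$ is \textbf{non-decreasing} if it is concentrated on a Borel set $\Gamma\subset\R^2$ such that $\Gamma\cap\{y\le x\}$ and $\Gamma\cap\{y\ge x\}$ are both monotone.
\end{definition}

For $\pi\in\Pi_M(\mu,\nu)$, let $\pi_l$ and $\pi_r$ be the restrictions of $\pi$ to $\{y<x\}$ and $\{y>x\}$. Given non-negative measures $\nu_l,\nu_r$ with $\nu_l+\nu_r\le\nu$, we set
\[
\Pi_M(\mu,\nu,\nu_l,\nu_r)=\{\pi\in\Pi_M(\mu,\nu):\pi_l\text{ and }\pi_r\text{ have second marginals }\nu_l\text{ and }\nu_r\}.
\]
Every element of this set coincides on the diagonal with $\nu_0(dx)\delta_x(dy)$, where $\nu_0=\nu-\nu_l-\nu_r$.

\subsection{Existence, uniqueness and optimality}

\begin{theorem}[Jourdain and Shao]\label{thm:main}
Let $\mu,\nu\in{\cal P}_1(\R)$ and let $\nu_l,\nu_r$ be non-negative measures with $\nu_l+\nu_r=\nu$. The set $\Pi_M(\mu,\nu,\nu_l,\nu_r)$ is non-empty if and only if it contains exactly one non-decreasing coupling $\pi^\uparrow$. In that case, for every strictly increasing concave function $\varphi:\R_+\to\R$,
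\begin{equation}\label{eq:opt}
\forall\pi\in\Pi_M(\mu,\nu,\nu_l,\nu_r)\setminus\{\pi^\uparrow\},\quad
\int_{\R^2}\varphi(|y-x|)\,\pi(dx,dy)<\int_{\R^2}\varphi(|y-x|)\,\pi^\uparrow(dx,dy).
\end{equation}
\end{theorem}

\begin{corollary}[Jourdain and Shao]\label{cor:main}
Let $\mu\ne\nu$ belong to ${\cal P}_1(\R)$ and let $\nu_l,\nu_r$ be non-negative measures with $\nu_l+\nu_r\le\nu$. The set $\Pi_M(\mu,\nu,\nu_l,\nu_r)$ is non-empty if and only if it contains exactly one coupling $\pi^\uparrow$ such that $(\pi^\uparrow_l+\pi^\uparrow_r)/(\nu_l(\R)+\nu_r(\R))$ is non-decreasing. In that case, \eqref{eq:opt} holds for every strictly increasing concave function $\varphi:\R_+\to\R$.
\end{corollary}

The integrals in \eqref{eq:opt} are finite, because $\varphi$ lies between $\varphi(0)$ and an affine function.

\begin{remark}
The display in Theorem 2.11 of the arXiv version of \cite{JS} reads ``non-increasing''. This is a misprint for ``non-decreasing'', as its proof and its corollary show. That theorem also assumes that $\mu\neq\nu$ are in the convex order, which is automatic when the set is non-empty, and that $\varphi$ is continuous, which we do not need.
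\end{remark}

\begin{remark}
Step 5 below compares the two directions separately. Hence $\pi^\uparrow$ also maximizes $\int\varphi_l(x-y)\,d\pi_l+\int\varphi_r(y-x)\,d\pi_r$ for any two non-decreasing concave functions $\varphi_l,\varphi_r:\R_+\to\R$.
\end{remark}

\section{Proofs}\label{sec:proofs}

In both statements the ``if'' part is trivial, so we assume that $\Pi:=\Pi_M(\mu,\nu,\nu_l,\nu_r)$ is non-empty. We set $m_l=\nu_l(\R)$ and $m_r=\nu_r(\R)$.

\subsection{Proof of Corollary \ref{cor:main}}

The reduction to the theorem is the same as in \cite{JS}. Since $\mu\ne\nu$, no element of $\Pi$ is concentrated on the diagonal, so $m:=m_l+m_r>0$. The map $\pi\mapsto\tilde\pi=(\pi_l+\pi_r)/m$ is a bijection from $\Pi$ onto
\[
\Pi_M\Big(\frac{\mu-\nu_0}m,\frac{\nu_l+\nu_r}m,\frac{\nu_l}m,\frac{\nu_r}m\Big),
\]
with inverse $\tilde\pi\mapsto m\tilde\pi+\nu_0(dx)\delta_x(dy)$. Moreover $\int\varphi(|y-x|)\,d\pi=(1-m)\varphi(0)+m\int\varphi(|y-x|)\,d\tilde\pi$. It remains to apply Theorem \ref{thm:main} to this set.\qed

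\subsection{Proof of Theorem \ref{thm:main}}

We need two lemmas. The first one does not involve martingales.

\begin{lemma}\label{lem:como}
Let $\theta$ be a non-zero finite measure on $\R^2$ whose marginals $\alpha,\beta$ have finite first moments, and let $\theta^*$ be the comonotone coupling of $\alpha$ and $\beta$.
\begin{description}
\item[$(i)$] If $\theta$ is concentrated on a monotone set, then $\theta=\theta^*$.
\item[$(ii)$] For $w\in\R$, $\int\ind_{\{x\le w\}}\,y\,d\theta\ge\int_0^{F_\alpha(w)}F_\beta^{-1}(s)\,ds$. Equality holds for all $w$ if and only if $\theta=\theta^*$.
\item[$(iii)$] If $\theta$ is concentrated on $\{y<x\}$, then so is $\theta^*$, and $\int\varphi(x-y)\,d\theta\le\int\varphi(x-y)\,d\theta^*$ for every non-decreasing concave function $\varphi:\R_+\to\R$.
\end{description}
\end{lemma}

\begin{proof}
By (d), the difference between the distribution functions of $\theta^*$ and $\theta$ is
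\[
\Delta(w,z)=F_\alpha(w)\wedge F_\beta(z)-\theta(x\le w,\,y\le z)=\theta(x\le w,\,y>z)\wedge\theta(x>w,\,y\le z)\ge0.
\]

$(i)$ A monotone set cannot meet both quadrants in the last expression, so $\Delta=0$.

$(ii)$ By (a), the right-hand side is $\int\ind_{\{x\le w\}}\,y\,d\theta^*$. Apply (c) to the second marginals of $\ind_{\{x\le w\}}\theta$ and $\ind_{\{x\le w\}}\theta^*$. It shows that the left-hand side exceeds the right-hand side by $\int_\R\Delta(w,z)\,dz$. As $\Delta(w,\cdot)$ is non-negative and right-continuous, this integral is zero exactly when $\Delta(w,\cdot)=0$.

$(iii)$ For $c\in\R_+$ we have $(x-y)\wedge c=x-y-\int_\R\ind_{\{x>w,\,y\le w-c\}}\,dw$. Since $\theta$ and $\theta^*$ have the same marginals,
\begin{equation}\label{eq:trunc}
\int(x-y)\wedge c\,d\theta^*-\int(x-y)\wedge c\,d\theta=\int_\R\Delta(w,w-c)\,dw\ge0.
\end{equation}
For $c=+\infty$ the left-hand side is zero. The choice $c=0$ shows that $\theta^*$ is concentrated on $\{y\le x\}$. Dividing \eqref{eq:trunc} by $c$ and letting $c\downarrow0$ then gives $\theta^*(y<x)\ge\theta(y<x)$, which is the total mass. Finally, for $\lambda>0$, the set where the right derivative of $\varphi$ exceeds $\lambda$ is an interval starting at $0$, with some length $c_\lambda\in[0,+\infty]$. Thus $\varphi(u)=\varphi(0+)+\int_0^\infty(u\wedge c_\lambda)\,d\lambda$ for $u>0$, and the inequality for $\varphi$ follows from \eqref{eq:trunc} by Tonelli's theorem.
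\end{proof}

From now on $\nu_l+\nu_r=\nu$. Every $\pi\in\Pi$ satisfies $\pi=\pi_l+\pi_r$ and $\int(y-x)\,d\pi=0$, so $m_l$ and $m_r$ are positive with sum $1$. On $[0,m_l]\times[0,m_r]$, define the continuous function
\[
H(s,t)=\int_0^sF_{\nu_l}^{-1}(v)\,dv+\int_0^tF_{\nu_r}^{-1}(v)\,dv-\int_0^{s+t}F_\mu^{-1}(v)\,dv.
\]
It vanishes at $(0,0)$, and also at $(m_l,m_r)$ because $\mu$ and $\nu$ have the same mean.

For $\pi\in\Pi$, let $A_\pi$ and $B_\pi$ be the distribution functions of the first marginals of $\pi_l$ and $\pi_r$, extended to $\pm\infty$ by their limits. We have $A_\pi+B_\pi=F_\mu$. Lemma \ref{lem:como}~$(iii)$, applied to $\pi_l$ and to the image of $\pi_r$ under $(x,y)\mapsto(y,x)$, gives
\begin{equation}\label{eq:strict}
F_{\nu_l}^{-1}<A_\pi^{-1}\ \text{ a.e. on }(0,m_l)\qquad\text{and}\qquad B_\pi^{-1}<F_{\nu_r}^{-1}\ \text{ a.e. on }(0,m_r).
\end{equation}
By \eqref{eq:mart} and (b), $\int_0^{F_\mu(w)}F_\mu^{-1}(v)\,dv=\int\ind_{\{x\le w\}}\,y\,d\pi_l+\int\ind_{\{x\le w\}}\,y\,d\pi_r$. Hence Lemma \ref{lem:como}~$(ii)$ gives
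\begin{equation}\label{eq:neg}
H(A_\pi,B_\pi)\le0\text{ on }\R,\text{ with equality everywhere if and only if $\pi_l$ and $\pi_r$ are comonotone.}
\end{equation}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem:rect}
Let $\pi\in\Pi$ and $x\in[-\infty,+\infty]$. On the rectangle $R_\pi(x)=[0,A_\pi(x)]\times[B_\pi(x),m_r]$, the function $H$ is strictly decreasing in $s$ and strictly increasing in $t$.
\end{lemma}

\begin{proof}
The increments of $H$ in $s$ are integrals of $F_{\nu_l}^{-1}(s)-F_\mu^{-1}(s+t)$, and its increments in $t$ are integrals of $F_{\nu_r}^{-1}(t)-F_\mu^{-1}(s+t)$. In view of \eqref{eq:strict}, it suffices to show that for $(s,t)\in R_\pi(x)$,
\[
A_\pi^{-1}(s)\le F_\mu^{-1}(s+t)\ \text{ if }0<s<A_\pi(x),\qquad
F_\mu^{-1}(s+t)\le B_\pi^{-1}(t)\ \text{ if }B_\pi(x)<t<m_r.
\]
For the first inequality, let $w=F_\mu^{-1}(s+t)$, so that $A_\pi(w)+B_\pi(w)\ge s+t$. If $w\ge x$, then $A_\pi(w)\ge A_\pi(x)\ge s$. If $w<x$, then $B_\pi(w)\le B_\pi(x)\le t$ and again $A_\pi(w)\ge s$. Thus $A_\pi^{-1}(s)\le w$.

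For the second one, let $w=B_\pi^{-1}(t)$. From $B_\pi(w)\ge t>B_\pi(x)$ we get $w>x$, so $A_\pi(w)\ge s$ and $F_\mu(w)\ge s+t$. Thus $F_\mu^{-1}(s+t)\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: a zero of $H$ for each $x$.} Let $\pi\in\Pi$. Since $H(0,0)=H(m_l,m_r)=0$, Lemma \ref{lem:rect} shows that $H\ge0$ on the sides $R_\pi(-\infty)=\{0\}\times[0,m_r]$ and $R_\pi(+\infty)=[0,m_l]\times\{m_r\}$.

For $x\in\R$, let $D(x)=\{(s,t)\in[0,m_l]\times[0,m_r]:s+t=F_\mu(x)\}$. The part of $D(x)$ where $s\le A_\pi(x)$ is a segment contained in $R_\pi(x)$, so $H$ is strictly decreasing along it as $s$ grows. The segment starts on one of the two sides above, where $H\ge0$. It ends at $(A_\pi(x),B_\pi(x))$, where $H\le0$ by \eqref{eq:neg}. It therefore contains exactly one zero $(A(x),B(x))$ of $H$. This point is the zero of $H$ on $D(x)$ with the smallest first coordinate, so it does not depend on $\pi$. Consequently,
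\begin{equation}\label{eq:comp}
A+B=F_\mu,\qquad H(A,B)=0,\qquad\text{and}\qquad A\le A_\pi,\quad B\ge B_\pi\quad\text{for every }\pi\in\Pi.
\end{equation}

{\bf Step 2: $A$ and $B$ are distribution functions.} Let $x<x'$, so that $A(x)+B(x)\le A(x')+B(x')$, and fix $\pi\in\Pi$. If $A(x')<A(x)$, then $B(x')>B(x)$. By \eqref{eq:comp}, the points $(A(x),B(x))$ and $(A(x'),B(x'))$ then both lie in $R_\pi(x)$, and Lemma \ref{lem:rect} forbids $H$ to vanish at both. If $B(x')<B(x)$, then $A(x')>A(x)$ and we get the same contradiction in $R_\pi(x')$. So $A$ and $B$ are non-decreasing.

They are non-negative with sum $F_\mu$, hence right-continuous with limit $0$ at $-\infty$. Their limits at $+\infty$ are at most $m_l$ and $m_r$ and add up to $1$, so they equal $m_l$ and $m_r$. Thus $A$ and $B$ are the distribution functions of measures $\mu_l$ and $\mu_r$ with masses $m_l$ and $m_r$, and $\mu_l+\mu_r=\mu$.

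{\bf Step 3: existence.} Let $\theta_l$ be the comonotone coupling of $\mu_l$ and $\nu_l$, let $\theta_r$ be that of $\mu_r$ and $\nu_r$, and set $\pi^\uparrow=\theta_l+\theta_r$. This measure has marginals $\mu$ and $\nu$. By (a) and (b),
\[
\int\ind_{\{x\le w\}}(y-x)\,d\pi^\uparrow=H(A(w),B(w))=0\quad\text{for all }w\in\R,
\]
so it is a martingale coupling. For any $\pi\in\Pi$, \eqref{eq:strict}, \eqref{eq:comp} and (a) give
\begin{equation}\label{eq:chain}
F_{\nu_l}^{-1}<A_\pi^{-1}\le A^{-1}\ \text{ a.e. on }(0,m_l)\qquad\text{and}\qquad B^{-1}\le B_\pi^{-1}<F_{\nu_r}^{-1}\ \text{ a.e. on }(0,m_r).
\end{equation}
Hence $\theta_l$ is concentrated on $\{y<x\}$ and $\theta_r$ on $\{y>x\}$, which proves that $\pi^\uparrow\in\Pi$. By (d), $\pi^\uparrow$ is non-decreasing, with $\Gamma=(\operatorname{supp}\theta_l\cap\{y<x\})\cup(\operatorname{supp}\theta_r\cap\{y>x\})$.

{\bf Step 4: uniqueness.} For $\pi\in\Pi$, we first note that
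\begin{equation}\label{eq:rigid}
A_\pi=A\quad\Longrightarrow\quad\pi=\pi^\uparrow.
\end{equation}
Indeed, $A_\pi=A$ implies $B_\pi=B$ and $H(A_\pi,B_\pi)=0$. By \eqref{eq:neg}, $\pi_l$ and $\pi_r$ are then comonotone, and they have the same marginals as $\theta_l$ and $\theta_r$.

Now let $\pi\in\Pi$ be non-decreasing. By Lemma \ref{lem:como}~$(i)$, $\pi_l$ and $\pi_r$ are comonotone, so $H(A_\pi,B_\pi)=0$ by \eqref{eq:neg}. The segment of Step 1 contains only one zero of $H$. Therefore $A_\pi=A$, and $\pi=\pi^\uparrow$ by \eqref{eq:rigid}.

{\bf Step 5: optimality.} Let $\pi\in\Pi$. Lemma \ref{lem:como}~$(iii)$, followed by \eqref{eq:chain} and the monotonicity of $\varphi$, yields
\begin{align*}
\int\varphi(x-y)\,d\pi_l&\le\int_0^{m_l}\varphi\big(A_\pi^{-1}-F_{\nu_l}^{-1}\big)\,ds\le\int_0^{m_l}\varphi\big(A^{-1}-F_{\nu_l}^{-1}\big)\,ds=\int\varphi(x-y)\,d\theta_l,\\
\int\varphi(y-x)\,d\pi_r&\le\int_0^{m_r}\varphi\big(F_{\nu_r}^{-1}-B_\pi^{-1}\big)\,dt\le\int_0^{m_r}\varphi\big(F_{\nu_r}^{-1}-B^{-1}\big)\,dt=\int\varphi(y-x)\,d\theta_r.
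\end{align*}
If $\pi\ne\pi^\uparrow$, then $A_\pi\ne A$ by \eqref{eq:rigid}, so by (b) $A_\pi^{-1}<A^{-1}$ on a set of positive Lebesgue measure. As $\varphi$ is strictly increasing, the second inequality in the first line is then strict. Adding the two lines gives \eqref{eq:opt}.
\end{proof}

\end{document}
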